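# Parahoric fixed vectors in spherical representations and unramified L-packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishra determined which member of an unramified L-packet has a vector fixed by a given hyperspecial subgroup. We answer the same question for every parahoric subgroup. More generally, let $G$ be any connected reductive group over a non-archimedean local field, $K$ a special parahoric subgroup, and $P$ any parahoric subgroup. We list, by their Satake parameters, all irreducible $K$-spherical representations with no nonzero $P$-fixed vector. Besides the R-group obstruction, the list consists of families in types $B,C,D$, one curve and one point in type $F_4$, and one point in each of the types $G_2$ and $E_7$.

## 1. Introduction

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field. Let $K$ be the parahoric subgroup of a special vertex, $M$ a minimal Levi subgroup whose apartment contains that vertex, and $\Lambda$ the quotient of $M$ by its unique parahoric subgroup. For a character $\lambda:\Lambda\to\mathbb C^\times$, the normalized principal series has a unique irreducible subquotient $\tau_{K,\lambda}$ with nonzero $K$-fixed vectors. Every irreducible $K$-spherical representation has this form [HR, Ha]. We determine the parahoric subgroups $P$ for which $\tau_{K,\lambda}^P\ne0$.

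### 1.1. Previous results

For unramified $G$, the L-packet of $\lambda$ consists of the $\tau_{K,\lambda}$ with $K$ hyperspecial. Its members $\pi_\rho$ are indexed by the characters of an R-group $R$. The conjugacy classes of hyperspecial subgroups form a torsor under a finite group $\hat\Omega$. Building on Keys [Ke], Mishra [M1, Theorem 1] constructed a surjection $\zeta:\hat\Omega\to\hat R$ such that
$$\pi_{\rho+\zeta(\omega)}^{\omega K}\neq0\iff\pi_\rho^K\ne0 .$$
This was applied to genericity in [M2], and the analogous problem for covering groups is studied in [GSS]. These results compare hyperspecial subgroups with one another.

For other parahoric subgroups, the following is known.

- Lansky [La] computed the fixed spaces of the full principal series.
- For split groups, Reeder's method [Re] expresses the parahoric restrictions of a given standard module through Springer representations.
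- Dawydiak [Da] gave a necessary condition for a tempered representation to have $P$-fixed vectors.
- For $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, Gurevich and Okada [GO] determined the members of basic unipotent Arthur packets that have a vector fixed by *some* maximal compact subgroup.
- The question above is settled for $\mathrm{GSp}_4$ by [RS, Table A.15], and for the two special vertices of an unramified unitary group by the computations of [LTXZZ, Appendix B]. Chi [Ch] compares certain maximal compact subgroups of ramified unitary groups, under restrictions on the Satake parameter.

I know of no previous classification covering all $P$ and all $\lambda$.

### 1.2. Results

Let $\Sigma$ be an irreducible reduced root system of linear forms on a Euclidean space $V$ of dimension $n$. We use Bourbaki's numbering and coordinates [Bo], and count $A_1$ as $C_1$ and $B_2$ as $C_2$. Let $\vartheta=\sum n_j\alpha_j$ be the highest root, put $n_0=1$, and let $\omega_j$ be the fundamental coweights. Let $W$ be the Weyl group, and put
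$$X=\mathbb Z\Sigma^\vee,\qquad \mathbb T=\operatorname{Hom}(X,\mathbb C^\times).$$
The group $X\rtimes W$ has Coxeter generators $s_j$, for $j\in S=\{0,\dots,n\}$, where $s_0$ is the reflection in $\vartheta=1$.

Let $H$ be its Hecke algebra, with basis $T_w$ and relations $(T_j-q_j)(T_j+1)=0$. The $q_j$ are real, and equal for conjugate reflections. For $J\subsetneq S$, let $W_J=\langle s_j:j\in J\rangle$, and let $e_J$ be the idempotent proportional to $\sum_{w\in W_J}T_w$. Put $e_K=e_{S\setminus\{0\}}$.

For $\lambda\in\mathbb T$ there is a unique simple module $L(\lambda)$ with central character $W\lambda$ and $e_KL(\lambda)\ne0$. Define
$$Z_J=\{\lambda\in\mathbb T: e_JL(\lambda)=0\}.$$
Call $J$ *special* if $J=S\setminus\{j\}$ with $n_j=1$. Let $J^\circ$ be the connected component of $0$ in $J$, with $J^\circ=\emptyset$ if $0\notin J$.

In type $C_n$ we have $X=\mathbb Z^n$, with standard basis $\varepsilon_i$, and we write $\lambda=(\lambda_1,\dots,\lambda_n)$. In types $B_n,D_n,F_4$, the lattice $X$ consists of the integer vectors with even sum, so this tuple is defined up to a common sign. We say that $\lambda$ *contains* a tuple if it begins with that tuple after its coordinates are permuted and some are inverted.

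Put $q=q_1$, and in type $F_4$ put $r=q_4$. In types $B,C,D$ put
$$\Delta_m=(b,bq,\dots,bq^{m-1}),\qquad 
b=\begin{cases}\sqrt{q_n/q_0}&\text{in type }C_n,\\ \sqrt{q_n}&\text{in type }B_n,\\ 1&\text{in type }D_n.\end{cases}$$

**Theorem A.** *Suppose all $q_j>1$, and let $J\subsetneq S$.*

1. *If $J=S\setminus\{j\}$ is special, $j\ne0$ and $q_j=q_0$, then $\lambda\in Z_J$ if and only if $\lambda(w\omega_j-\omega_j)\neq1$ for some $w\in W$ fixing $\lambda$.*
2. *In every other case, $Z_J$ is empty unless $J^\circ$ occurs in the table. If it occurs, $Z_J$ consists of the $W$-conjugates of the listed parameters.*

| | Type | $J^\circ$ | Parameters |
|---|---|---|---|
| (a) | $C_n$ | $\{0,\dots,n-m\}$, $1\le m\le n$ | $\lambda$ contains $-\Delta_m$ |
| (b) | $B_n,D_n$ | $\{0,1,\dots,n-m\}$, $1\le m\le n/2$, with $m\geq2$ in type $D$ | $\lambda$ contains $(\Delta_m,-\Delta_m)$ |
| (c) | $B_n,D_n$, $n=2m$ | $\{0,2,3,\dots,n-1\}$; in type $D$ also $\{0,2,\dots,n-2,n\}$ | $(\Delta_m,-\Delta_m)$ |
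| (d) | $E_7$ | $\{0,1,2,3,4,5\}$ | $\lambda(\alpha_2^\vee)=-q^{-8}$, and $\lambda(\alpha_j^\vee)=q$ for $j\ne2$ |
| (e) | $F_4$ | $\{0,1,2\}$ | $(qr^{5/2},\,r^{1/2},\,-qr^{1/2},\,-r^{1/2})$ |
| (f) | $F_4$ | $\{0,1,2,3\}$ | $(r^{1/2},\,-r^{1/2},\,rz,\,-z/r)$, $z\in\mathbb C^\times$ |
| (g) | $G_2$ | $\{0,2\}$ | $\lambda(\alpha_1^\vee)=q$, $\lambda(\alpha_2^\vee)=\exp(2\pi i/3)$ |

Now return to $G$. Take the vertex of $K$ as origin, and fix an adjacent alcove in the apartment of $M$. The walls are the hyperplanes $\alpha\in\mathbb Z$, for $\alpha$ in a reduced root system. Let its components be $\Sigma^c$, with affine diagrams $S^c$ and coroot lattices $X^c$. Then $X=\bigoplus X^c$ is a subgroup of $\Lambda$, and $\Omega_G=\Lambda/X$ acts on $\bigsqcup S^c$. Every parahoric subgroup is conjugate to a standard one $P_J$, where $J\subset\bigsqcup S^c$ contains no whole component.

**Theorem B.** *For every $G$, $K$, $\lambda$ and $J$,*
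$$\tau_{K,\lambda}^{P_J}\neq0\iff\text{there is }\gamma\in\Omega_G\text{ with }\ \lambda|_{X^c}\notin Z_{\gamma J\cap S^c}\ \text{ for all }c .$$

The group need not be quasi-split, the field may have any characteristic, and $\lambda$ need not be unitary. Letting $K$ run over the hyperspecial subgroups gives all parahoric levels of every member of every unramified L-packet.

Mishra's criterion is the case where $K$ and $P_J$ are both hyperspecial (see §7). That case uses only Theorem A(1), for which we give a short proof without case analysis. The main new result is Theorem A(2).

**Corollary C.**

1. *Suppose no $J\cap S^c$ is special. Then $\tau_{K,\lambda}^{P_J}\neq0$ for every unitary $\lambda$. If all $\Sigma^c$ have type $A_n$ $(n\ge1)$, $E_6$ or $E_8$, this holds for every $\lambda$.*
2. *If $G$ is split, adjoint and simply laced, every irreducible spherical representation has nonzero fixed vectors under every parahoric subgroup.*

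**Example.** Let $G=\mathrm{Sp}_{2n}$, with maximal compact subgroups $K_a=P_{S\setminus\{a\}}$ for $0\le a\le n$. Let $m\geq0$ be maximal such that $\lambda$ contains $(-1,-q,\dots,-q^{m-1})$. The L-packet is $\{\tau_{K_0,\lambda},\tau_{K_n,\lambda}\}$, and
$$\tau_{K_0,\lambda}^{K_a}\ne0\iff a\le n-m,\qquad \tau_{K_n,\lambda}^{K_a}\ne0\iff a\ge m .$$
Mishra's theorem is the case $a\in\{0,n\}$.

## 2. The polynomial representation

In §§2–4 we allow all $q_j\ge1$. Let $A=\mathbb C[X]$, with basis $\theta_\mu$, be the ring of regular functions on $\mathbb T$.

We use the Bernstein presentation [Lu, §3]. It embeds $A$ in $H$ so that $\theta_\mu=q(\mu)^{-1/2}T_\mu$ for dominant $\mu$. Here $q(\mu)$ is the product of the $q_j$ along a reduced word for the translation by $\mu$. We have $H=\bigoplus_{w\in W}AT_w=\bigoplus_{w\in W}T_wA$, the subring $A^W$ is central, and
$$(T_j-q_j)f-(s_jf)(T_j-q_j)=c_j\,(s_jf-f)\qquad(f\in A,\ j\ne0).\tag{1}$$
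The coefficient is
$$c_j=\frac{1-q_j\theta_{-\alpha_j^\vee}}{1-\theta_{-\alpha_j^\vee}},\qquad\text{except that}\qquad c_n=\frac{(1-\sqrt{q_0q_n}\,\theta_{-\varepsilon_n})(1+b\,\theta_{-\varepsilon_n})}{1-\theta_{-2\varepsilon_n}}\ \text{ in type }C_n .$$
Also $T_0=q(\vartheta^\vee)^{1/2}\theta_{\vartheta^\vee}T_{s_\vartheta}^{-1}$.

Identify $He_K$ with $A$. Then $A$ acts by multiplication, and
$$T_j\cdot f=q_jf+c_j(s_jf-f)\qquad(j\neq0).\tag{2}$$
In particular $e_K\cdot A=A^W$.

Let $\mathfrak m_\lambda\subset A^W$ be the maximal ideal of $\lambda$. The module $A/\mathfrak m_\lambda A$ is generated by its one-dimensional $e_K$-fixed space. It therefore has a unique simple quotient, which is $L(\lambda)$. Let $v_\lambda\in L(\lambda)$ be the image of $1$.

By simplicity, $Z_J$ is the zero set of the ideal $\mathfrak a_J=e_KHe_J\cdot A$ of $A^W$. In particular it is Zariski closed. Put
$$Y_J=\{\lambda:e_Jv_\lambda=0\}.$$
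Every element of $e_KHe_J\cdot1\subset A^W$ vanishes on $Y_J$. Since $e_J=e_{J^\circ}e_{J\setminus J^\circ}$ and the second factor fixes $v_\lambda$, we have
$$Z_{J^\circ}\subseteq Z_J\subseteq Y_J=Y_{J^\circ}.\tag{3}$$
These sets are empty if $0\notin J$. Until §7 we assume $0\in J$.

We will use two elementary principles repeatedly.

* **Rank.** In a continuous one-parameter family of finite-dimensional modules, in which the $q_j$ may vary, the rank of the idempotent $e_J$ is constant.
* **Restriction.** A finite-dimensional simple module over a crossed product $H\rtimes\Gamma$ is semisimple over $H$, because its $H$-socle is $\Gamma$-stable. Hence a nonzero $e_K$-fixed vector on which $A^W$ acts through $\lambda$ generates a copy of $L(\lambda)$.

**Lemma 1.**

1. *Let $I\subseteq S\setminus\{0\}$ and $\mu\in X$. Then $e_I\cdot\theta_\mu$ is a positive multiple of $\sum_{\eta\in W_I\mu}\theta_\eta$, plus a combination of $\theta_\eta$ with $\eta$ a non-vertex point of the convex hull of $W_I\mu$.*
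2. *Let $I=J\setminus\{0\}$, and suppose that every $W_I$-orbit in $W_J(0)$ contains a dominant vector. Then $e_J\cdot1=\sum\kappa_\mu\, e_I\cdot\theta_\mu$, summed over these dominant vectors, with all $\kappa_\mu>0$.*

*Proof.* By (2), $T_j\cdot\theta_\eta$ is supported on the segment $[\eta,s_j\eta]$, and equals $q_j\theta_\eta$ if $\alpha_j(\eta)=0$. If $\alpha_j(\eta)<0$, it equals $\theta_{s_j\eta}$ plus terms from the interior of the segment.

Thus the non-vertex terms span a space stable under the $T_j$, $j\in I$. Let $\mu^-$ be the $I$-antidominant vertex. Modulo this space, $\theta_{w\mu^-}=T_w\cdot\theta_{\mu^-}$ when $w\in W_I$ is minimal in its coset modulo the stabilizer of $\mu^-$. Part 1 follows.

For part 2, use $e_J=e_Ie_J$. Up to a positive scalar, $e_IT_we_K$ depends only on $W_IwW$. For $w\in W_J$, this double coset contains the translation by one of the given dominant vectors. ∎

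When all $q_j=1$, an element $u\in X\rtimes W$ with linear part $\bar u$ acts on $A$ by
$$u\cdot\theta_\mu=\theta_{u(\mu)},\qquad (u\cdot f)(t)=t(u(0))\,f(\bar u^{-1}t).\tag{4}$$
In this case $L(\lambda)$ is the space of functions on $W\lambda$.

Call $t\in\mathbb T$ *obstructed* (for $J$) if some $u\in W_J$ satisfies $\bar ut=t$ and $t(u(0))\ne1$.

**Lemma 2.** *For the action (4), all $W_J$-invariant elements of $A$ vanish at $t$ if and only if $t$ is obstructed.*

*Proof.* If $t$ is obstructed, the vanishing follows from (4). Otherwise choose $f$ equal to $1$ at $t$ and to $0$ on the rest of $Wt$. Then $\sum_{u\in W_J}u\cdot f$ is nonzero at $t$. ∎

## 3. Proof of Theorem A(1)

Let $\tilde X$ be the coweight lattice, and let $\Omega\cong\tilde X/X$ be the stabilizer of the fundamental alcove in $\tilde X\rtimes W$. Under our hypothesis, $\Omega$ preserves the parameters. The algebra $H\rtimes\Omega$ has the same Bernstein presentation with $\tilde A=\mathbb C[\tilde X]$ in place of $A$, and it is graded by $\tilde X/X$.

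Choose $\gamma\in\Omega$ with $\gamma(0)=\omega_j$. Then $e_J=\gamma e_K\gamma^{-1}$, so
$$e_KHe_JHe_K=(e_KH\gamma e_K)(e_K\gamma^{-1}He_K).$$
Hence $\mathfrak a_J$ is the product of the graded pieces of $\tilde A^W$ of degrees $\omega_j$ and $-\omega_j$. This ideal does not depend on the parameters, so we may set them all equal to $1$.

By Lemma 2, $\lambda\in Z_J$ if and only if every point of $W\lambda$ is obstructed. The group $W_J$ is the stabilizer of $\omega_j$. Its linear parts run over $W$, and $u(0)=\omega_j-\bar u\omega_j$. So $\lambda$ is obstructed exactly when the stated condition holds.

Finally, if $w\lambda=\lambda$, then $\lambda(w\omega-\omega)$ depends only on $\omega$ modulo $X$. Since $W$ acts trivially on $\tilde X/X$, the condition is invariant under conjugating $\lambda$. ∎

## 4. Rows (a) and (b)

Write $[a]=\{0,1,\dots,a-1\}$ and $m=n-a+1$. Let $E_d$ denote the $d$-th elementary symmetric polynomial.

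**Proposition 3.** *In type $C_n$, for $1\le a\le n$, both $Z_{[a]}$ and $Y_{[a]}$ equal the set of $\lambda$ containing $-\Delta_m$.*

*Proof.* First suppose that $\lambda_{n-i}=-bq^i$ for $0\le i<m$. Let $H'$ be the parabolic subalgebra generated by $A$ and $T_a,\dots,T_n$. If $q\ne1$ and $b\ne1$, then $c_j(\lambda)=0$ for $a\le j\le n$. By (1), the assignment $T_j\mapsto q_j$, $f\mapsto f(\lambda)$ is then a character of $H'$. By continuity it is a character for all parameters.

The induced $H$-module has central character $W\lambda$ and a nonzero $e_K$-fixed vector. So $L(\lambda)$ is one of its composition factors.

To compute the rank of $e_{[a]}$ on the induced module, deform all $q_j$ to $1$, keeping $\lambda_1,\dots,\lambda_{a-1}$ fixed. The last $m$ coordinates become $-1$. The module has the basis $w\otimes1$, for $w\in W/\langle s_a,\dots,s_n\rangle$. Since $a+m>n$, each $w$ carries one of the last $m$ coordinate axes to an axis with index $i\le a$. The reflection $x_i\mapsto1-x_i$ belongs to $W_{[a]}$ and acts on $w\otimes1$ by $-1$. Thus $e_{[a]}$ kills every basis vector. Hence $\lambda\in Z_{[a]}\subseteq Y_{[a]}$.

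Conversely, let $\lambda\in Y_{[a]}$. Then the functions $g_d=e_Ke_{[d]}\cdot1$ vanish at $\lambda$ for $a\le d\le n$. (For unramified unitary groups, these are the atomic Hecke functions of [LRZ], up to scalars.)

We have $W_{[d]}(0)=\{0,1\}^d\times\{0\}^{n-d}$. Put $y_i=\lambda_i+\lambda_i^{-1}$. Lemma 1 gives
$$g_d(\lambda)=\sum_{i\le d}\kappa_{d,i}E_i(y),\qquad\kappa_{d,d}>0,$$
with constants independent of $\lambda$. So on $Y_{[a]}$, the values $E_1(y),\dots,E_{a-1}(y)$ determine all $E_i(y)$, and hence determine $W\lambda$.

Put $\Phi_\lambda(x)=\prod_i(x+y_i)$. Let $\Psi$ be the analogous polynomial of degree $m$ for the tuple $-\Delta_m$. Divide with remainder, $\Phi_\lambda=Q\Psi+R$, and choose $\lambda'$ with $\Phi_{\lambda'}=Q\Psi$. Then $\lambda'$ contains $-\Delta_m$, so $\lambda'\in Y_{[a]}$ by the first part. Since $\deg R<m$, the points $\lambda$ and $\lambda'$ have the same $E_1,\dots,E_{a-1}$. Hence $\lambda\in W\lambda'$. ∎

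**Proposition 4.** *In type $B_n$ with $3\le a\le n$, and in type $D_n$ with $3\le a\le n-1$, both $Z_{[a]}$ and $Y_{[a]}$ equal the set of $\lambda$ containing $(\Delta_m,-\Delta_m)$. This set is empty if $2m>n$.*

*Proof.* Superscripts indicate the type.

*Type $B$.* Take $H^C$ with $q_0=1$. Then $T_0^2=1$ and $H^C=H^B\rtimes\langle T_0\rangle$, where $H^B$ has generators $T_0T_1T_0,T_1,\dots,T_n$. By the restriction principle,
$$L^C(\lambda)=H^Bv_\lambda+T_0H^Bv_\lambda,\qquad H^Bv_\lambda\cong L^B(\lambda).$$
The idempotent $e^B_{[a]}$ commutes with $T_0$. So it kills $L^B(\lambda)$ if and only if it kills $L^C(\lambda)$, and likewise for the spherical vectors.

Let $\sigma$ be the automorphism of $H^C$ that negates $T_0$ and fixes the other generators. It negates each $\theta_{\varepsilon_i}$, so it exchanges $L^C(\lambda)$ and $L^C(-\lambda)$. We have a decomposition into orthogonal idempotents,
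$$e^B_{[a]}=e^B_{[a]}\frac{1+T_0}2+e^B_{[a]}\frac{1-T_0}2=e^C_{[a]}+\sigma(e^C_{[a]}).$$
By Proposition 3, either vanishing condition says that $\lambda$ contains both $-\Delta_m$ and $\Delta_m$. These tuples use disjoint sets of coordinates, since the entries of $\Delta_m$ are positive.

*Type $D$.* Take $H^B$ with $q_n=1$, so that $H^B=H^D\rtimes\langle T_n\rangle$. The module $L^B(\lambda)=H^Dv_\lambda$ is semisimple over $H^D$, and $v_\lambda$ has a nonzero spherical component in each simple summand. Each summand is therefore $L^D(\lambda)$ or $L^D(s_n\lambda)$, where $s_n$ inverts the last coordinate. Conjugation by $T_n$ exchanges these two modules and fixes $e^D_{[a]}=e^B_{[a]}$. So both assertions follow from type $B$. ∎

By (3), this proves rows (a) and (b). It also completes type $C$.

## 5. Deformation to the group algebra

In §§5–6, $\Sigma$ is not of type $C$ and all $q_j>1$. For $\alpha\in\Sigma$, let $q_\alpha$ be the parameter of the reflection in $\alpha$. For $0\le h\le1$, let $H_h$ be the algebra with parameters $q_j^h$, and let $c_{j,h}$ be its coefficients in (2).

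Each point of $\mathbb T$ is uniquely of the form $t\exp\nu$, with $t$ unitary and $\nu\in V^*$. For unitary $t$, put
$$\Sigma_t=\{\alpha:t(\alpha^\vee)=1\},\qquad\rho_t=\tfrac12\sum_{\alpha\in\Sigma_t,\ \alpha>0}(\log q_\alpha)\,\alpha .$$
Then $\rho_t(\alpha^\vee)=\log q_\alpha$ for every simple root $\alpha$ of $\Sigma_t$. Another choice of positive system in $\Sigma_t$ replaces $t\exp\rho_t$ by a $W$-conjugate.

**Lemma 5.** *Let $t$ be unitary, and suppose that every point of $Wt$ is obstructed. Then $H_he_J\cdot A$ vanishes at $t\exp(h\rho_t)$ for $0\le h\le1$. In particular $t\exp\rho_t\in Z_J$.*

*Proof.* The points $p_h(t')=t'\exp(h\rho_{t'})$, for $t'\in Wt$, are distinct. Evaluation at them gives a surjection $A\to\mathbb C^{Wt}$. We check that the action (2) descends to $\mathbb C^{Wt}$, continuously in $h$.

If $\alpha_j\in\Sigma_{t'}$, then $p_h(t')(\alpha_j^\vee)=q_j^h$. For $h>0$ the function $c_{j,h}$ vanishes at this point, so
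$$(T_j\cdot f)(p_h(t'))=q_j^hf(p_h(t')).$$
This also holds for $h=0$, since $s_jt'=t'$.

If $\alpha_j\notin\Sigma_{t'}$, then $s_j$ maps the positive roots of $\Sigma_{t'}$ to those of $\Sigma_{s_jt'}$. So $s_jp_h(t')=p_h(s_jt')$. Moreover $c_{j,h}(p_h(t'))$ is finite and continuous for $0\le h\le1$.

We thus obtain a continuous family of quotient modules of $A$. By Lemma 2, $e_J$ acts as zero at $h=0$. By the rank principle it acts as zero for all $h$. ∎

The next lemma is a form of the scaling of Hecke modules, which comes from Lusztig's reduction to graded algebras [Lu] and was developed in [Op, So]. We include a proof.

**Lemma 6.** *Let $\lambda\in Z_J$, and let $t$ be any $W$-conjugate of its unitary part. There is a point $t\exp\nu\in W\lambda$ such that $H_he_J\cdot A$ vanishes at $t\exp(h\nu)$ for $0\le h\le 1$.*

*Proof.* Write $L(\lambda)=A/N$. The zero set $E$ of the ideal $N$ is a nonempty subset of $W\lambda$.

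Let $p\in E$ have unitary part $t'$. If $t'(\alpha_j^\vee)=1$, then $s_jt'=t'$. Otherwise $c_j(p)$ is finite and nonzero, and applying (2) to the elements of $N$ gives $s_jp\in E$. So the unitary parts of the points of $E$ form a full $W$-orbit. Choose $t\exp\nu\in E$.

Let $\hat A$ be the product of the completed local rings of $\mathbb T$ at the points of $W\lambda$. Let $\hat N$ be the closure of $N$, so that $\hat A/\hat N=A/N$. The $A^W$-linear operators $D_j=c_j(s_j-1)$ extend to $\hat A$ and preserve $\hat N$.

At each point $t'\exp\nu'\in W\lambda$, use the formal coordinate $\xi\mapsto t'\exp(\nu'+\xi)$. For $0<h\le1$, define $\sigma_h:A\to\hat A$ by
$$(\sigma_hf)\bigl(t'\exp(\nu'+\xi)\bigr)=f\bigl(t'\exp(h\nu'+h\xi)\bigr).$$
This is a $W$-equivariant ring homomorphism. Its image is dense, because the points $t'\exp(h\nu')$ are distinct.

At each point, the numerator and the denominator of $\sigma_h(c_{j,h})$ have the form
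$$1-z\exp\bigl(h(x-\xi(\alpha_j^\vee))\bigr),$$
with $|z|=1$ and $x\in\mathbb R$ independent of $h$. Such a series is a unit unless $z=1$ and $x=0$. In that case it is a unit times $\xi(\alpha_j^\vee)$. Hence $\sigma_h(c_{j,h})=u_{j,h}c_j$, where $u_{j,h}\in\hat A^\times$ has coefficients continuous in $h\in(0,1]$. For the action of $H_h$ this gives
$$\sigma_h(T_j\cdot f)=(q_j^h+u_{j,h}D_j)\,\sigma_hf .$$

So $N_h=\sigma_h^{-1}(\hat N)$ is an $H_h$-submodule of $A$. The modules $A/N_h\cong\hat A/\hat N$ form a continuous family for $0<h\le1$. Since $e_J$ acts as zero at $h=1$, the rank principle gives $H_he_J\cdot A\subset N_h$. Every element of $N_h$ vanishes at $t\exp(h\nu)$.

Finally, for fixed $w$ and $f$, the Laurent polynomial $T_we_J\cdot f$ has bounded support and coefficients smooth in $h\in[0,1]$. The case $h=0$ follows by continuity. ∎

Define
$$f_J=\sum_{\mu\in W_J(0)}\theta_\mu,\qquad U_J=\{t\text{ unitary}: f_J\text{ vanishes on }Wt\}.$$
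Both depend only on $J^\circ$.

**Proposition 7.**

1. *If $U_J=\emptyset$, then $Z_J=\emptyset$.*
2. *Let $t$ be unitary. Suppose that $U_J\subseteq Wt$, that every point of $Wt$ is obstructed, and that the differentials of the $wf_J$ $(w\in W)$ span the cotangent space at $t$. Then $Z_J=W(t\exp\rho_t)$.*

*Proof.* At $h=0$, the element $e_J\cdot1$ is a positive multiple of $f_J$. By Lemma 6, the unitary part of any $\lambda\in Z_J$ lies in $U_J$. This proves part 1.

In part 2, Lemma 5 gives one inclusion. For the other, let $\lambda\in Z_J$ and take $t\exp\nu\in W\lambda$ as in Lemma 6. For $w\in W$, the function $T_we_J\cdot1$, formed with $H_h$, vanishes at both $t\exp(h\nu)$ and $t\exp(h\rho_t)$. Differentiate these two identities at $h=0$ and subtract. We get $d(wf_J)_t(\nu-\rho_t)=0$ for all $w$, so $\nu=\rho_t$. ∎

The span of these differentials is stable under the stabilizer of $t$. So if $\Sigma_t$ is irreducible of rank $n$, the spanning condition follows from $(df_J)_t\ne0$.

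## 6. The remaining cases

Put $\beta_0=-\vartheta$ and $\beta_j=\alpha_j$ for $j\neq0$. The $\beta_j$ with $j\in J^\circ$ form a base of a finite root system, with Weyl group $\overline W_{J^\circ}$. Let $\varpi$ be its fundamental coweight at the node $0$. The group $W_{J^\circ}$ fixes $-\varpi$, so
$$u(0)=\bar u\varpi-\varpi\quad(u\in W_{J^\circ}),\qquad f_J=\theta_{-\varpi}\sum_{\eta\in\overline W_{J^\circ}\varpi}\theta_\eta .\tag{5}$$

**Lemma 8.** *If $J^\circ$ is properly contained in a connected subdiagram of finite type $A$, then $U_J=\emptyset$.*

*Proof.* Let $J^\circ$ have type $A_{l-1}$, and enlarge it by one node to a diagram of type $A_l$. Write the values of $t$ on the successive coroots $\beta_j^\vee$ of that diagram as $z_i/z_{i+1}$, with the new node last. By (5), $f_J(t)$ is a nonzero multiple of $E_d(z_1,\dots,z_l)$ for some $1\le d<l$.

The Weyl group of $A_l$ permutes $z=(z_1,\dots,z_{l+1})$. So if $t\in U_J$, then $E_d(z^{(i)})=0$ for all $i$, where $z^{(i)}$ omits $z_i$. The identities
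$$\sum_iE_d(z^{(i)})=(l+1-d)E_d(z),\qquad E_d(z)=E_d(z^{(i)})+z_iE_{d-1}(z^{(i)})$$
then give $E_{d-1}(z^{(i)})=0$ for all $i$. Repeating this yields $E_0=0$, a contradiction. ∎

Inspect the affine diagrams. After removing the special $J$, the cases of §4, and those covered by Lemma 8, the following $J^\circ$ remain.

* Type $A_n$: none.
* Types $B_n,D_n$: the path $\{0,2,\dots,n-1\}$, and in type $D$ its image under $n-1\leftrightarrow n$.
* Type $G_2$: $\{0,2\}$.
* Type $F_4$: $\{0,1,2\}$ and $\{0,1,2,3\}$.
* Type $E$: paths starting at $0$, of type $A_5$ in $E_6$, of types $A_5,A_7$ in $E_7$, and of types $A_7,A_8$ in $E_8$.
* Type $E$: the diagrams $D_5$ in $E_6$, $D_6$ in $E_7$, and $D_8$ in $E_8$.

We treat them in turn.

### 6.1. Rows (c) and (e)

The two paths in type $D$ are exchanged by inverting $\lambda_n$, so it suffices to treat the first. For that path in types $B_n,D_n$, and for $\{0,1,2\}$ in type $F_4$, the group $W_{J^\circ}$ fixes $\varepsilon_1$. Its linear parts are all the permutations of $-\varepsilon_1,\varepsilon_2,\dots,\varepsilon_n$. Thus
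$$f_J(t)=t_1(t_1^{-1}+t_2+\dots+t_n).$$

Let $t\in U_J$ and put $z=(t_1^{-1},t_2,\dots,t_n)$. Inverting two coordinates gives $(z_i-z_i^{-1})+(z_j-z_j^{-1})=0$ for all $i\ne j$. Since $n\geq3$, all $z_i=\pm1$. Their sum is zero. So $U_J$ is empty for odd $n$.

For $n=2m$, the set $U_J$ is contained in the set of permutations of $t=(1^m,(-1)^m)$. This set is a $W$-orbit; in type $F_4$, note that the short reflections fix each of its points.

For any such tuple $t'$, some $\bar u$ with $u\in W_{J^\circ}$ carries $t'$ to $-t'$, which is the same point of $\mathbb T$. Then $t'(u(0))=t'(\varepsilon_1-\bar u\varepsilon_1)=-1$, so $t'$ is obstructed.

The differential $(df_J)_t$ has the form $\sum\pm\varepsilon_i$. Even sign changes fix $t$, and the images of this vector under them span $V$. Proposition 7 gives $Z_J=W(t\exp\rho_t)$.

In types $B,D$, the system $\Sigma_t$ is $B_m\times B_m$ or $D_m\times D_m$, which gives row (c). In type $F_4$, it consists of all short roots together with $\pm x_1\pm x_2$ and $\pm x_3\pm x_4$. Hence
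$$\rho_t=(\log r)(\tfrac52,\tfrac12,\tfrac12,\tfrac12)+(\log q)(1,0,1,0),$$
which gives row (e).

### 6.2. Row (g)

The coroots $\beta_0^\vee=-\alpha_1^\vee-2\alpha_2^\vee$ and $\alpha_2^\vee$ form a basis of $X$, and
$$f_J=1+\theta_{-\beta_0^\vee}+\theta_{-\beta_0^\vee-\alpha_2^\vee}.$$
Three complex numbers of modulus one have sum zero only if they are equally spaced. So the unitary zeros of $f_J$ are $t^{\pm1}$, where $t(\beta_0^\vee)=t(\alpha_2^\vee)=\exp(2\pi i/3)$.

Short reflections fix these two points and long reflections exchange them. Both points are therefore obstructed by $u=s_0s_2$, for which $u(0)=-\beta_0^\vee$. The system $\Sigma_t$ is the short $A_2$, with simple coroots $\alpha_1^\vee$ and $\alpha_1^\vee+3\alpha_2^\vee$. Also $(df_J)_t\ne0$. Proposition 7 gives row (g).

### 6.3. Row (f)

Here $W_J$ is the group of signed permutations centred at $\varepsilon_1$.

*The listed curve lies in $Z_J$.* Let $t=(1,-1,z,-z)$ with $|z|=1$ and $z^4\ne1$. Then $\Sigma_t$ is a short $A_3$, with simple coroots $2\varepsilon_1$, $(-1,-1,1,-1)$ and $2\varepsilon_2$.

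The short roots of $F_4$ fall into three classes of eight: the $\pm x_i$, and the $\frac12\sum\pm x_i$ with each parity of signs. The group $W$ permutes these classes, and $W(B_4)$ is the stabilizer of the first. The group $W(\Sigma_t)$ is transitive on $\Sigma_t$, which meets all three classes. Hence $W=W(B_4)W(\Sigma_t)$ and $Wt=W(B_4)t$.

Every tuple in this orbit is carried to its negative by a signed permutation. It is therefore obstructed, as in §6.1. For the base above, $\rho_t=(\log r)(\frac12,\frac12,1,-1)$. Lemma 5 gives
$$\lambda_z=(r^{1/2},-r^{1/2},rz,-z/r)\in Z_J .$$
Since $Z_J$ is Zariski closed, this holds for all $z\in\mathbb C^\times$.

*There are no other points.* The fundamental coweights, in order of increasing length, are
$$\omega_1=(1,1,0,0),\quad\omega_4=(2,0,0,0),\quad\omega_2=(2,1,1,0),\quad\omega_3=(3,1,1,1).$$
Let $m_\mu$ be the $W$-orbit sum of $\theta_\mu$. The ring $A^W$ is the polynomial ring on the $m_{\omega_j}$. By the usual induction on dominance, $m_\mu$ is a polynomial in those $m_{\omega_j}$ with $|\omega_j|\le|\mu|$.

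The orbit $W_J(0)$ consists of $0$, $2\varepsilon_1$, and the six vectors $\varepsilon_1\pm\varepsilon_j$ with $j\ge2$. The convex hull of these six contains no other point of $X$. So Lemma 1 shows that $e_J\cdot1$ is a combination of the eight corresponding monomials, with positive coefficients.

Multiply $e_J\cdot 1$ by $\theta_\eta$, for $\eta=0$, $(0,1,1,0)$ and $(1,1,1,1)$ in turn. The longest exponents that occur all lie in $W\omega_4$, $W\omega_2$ and $W\omega_3$ respectively. Now apply $e_K$ and use Lemma 1(1). For $j=4,2,3$ we obtain a function vanishing on $Y_J$ of the form
$$m_{\omega_j}+\bigl(\text{a polynomial in the }m_{\omega_i}\text{ with }|\omega_i|<|\omega_j|\bigr).$$

These three equations define an affine line in $\mathbb T/W$, with coordinate $m_{\omega_1}$. This line contains $Z_J/W$. The image of $\{\lambda_z\}$ under the finite map $\mathbb T\to\mathbb T/W$ is a closed curve contained in $Z_J/W$. It is therefore the whole line. This proves row (f).

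### 6.4. Type $E$: the empty cases

Every unitary point is $W$-conjugate to a point $t$ with alcove coordinates
$$t(\beta_j^\vee)=\exp(2\pi iy_j),\qquad y_j\ge0,\qquad\sum_{j\in S}n_jy_j=1 .$$
List the nodes of $J^\circ$ in order as $(1)=0,(2),\dots,(l)$. We use the inequality
$$\cos2\pi x\ge1-5|x|\qquad(x\in\mathbb R).\tag{6}$$
It follows from concavity for $|x|\le\frac14$, and from the tangent at $\frac14$ for $\frac14\le|x|\le\frac25$. It is trivial for $|x|\geq\frac25$.

*Paths.* We have $f_J(t)=\sum_{j=0}^l\exp(-2\pi i\phi_j)$, where $\phi_j=y_{(1)}+\dots+y_{(j)}$. The sequences of marks $n_{(j)}$ along the remaining paths are
$$\begin{aligned}
E_6:&\quad(1,2,3,2,1);\\
E_7:&\quad(1,2,3,4,2),\quad(1,2,3,4,3,2,1);\\
E_8:&\quad(1,2,3,4,5,6,3),\quad(1,2,3,4,5,6,4,2).
\end{aligned}$$
In each case $l\ge5$ and $n_{(j)}\ge\min(j,l+1-j)$. If $\phi$ is a median of the $\phi_j$, then
$$\sum_j|\phi_j-\phi|=\sum_{j=1}^l\min(j,l+1-j)\,y_{(j)}\le1 .$$
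By (6), $|f_J(t)|\ge\sum_j\cos2\pi(\phi_j-\phi)\ge l+1-5>0$. So $U_J=\emptyset$.

*Diagrams of type $D_l$.* Define $\xi_1\ge\dots\ge\xi_{l-1}\ge|\xi_l|$ by
$$\xi_j-\xi_{j+1}=y_{(j)}\quad(j<l),\qquad\xi_{l-1}+\xi_l=y_{(l)}.$$
By (5),
$$|f_J(t)|=2\Bigl|\sum_{j=1}^l\cos2\pi\xi_j\Bigr|.\tag{7}$$

For $D_8$ in $E_8$, the marks are $(1,2,3,4,5,6,4,3)$. Hence
$$\sum_j|\xi_j|\le\sum_{j\le6}j\,y_{(j)}+4y_{(7)}+4y_{(8)}\le\tfrac43 .$$
By (6), the sum in (7) is at least $8-\frac{20}3>0$. So $U_J=\emptyset$.

For $D_5$ in $E_6$, put $J'=S\setminus\{6\}$, which has type $E_6$. The $W_{J'}$-set $W_{J'}(0)$ is that of the 27 lines on a cubic surface. The group $W_{J^\circ}$ is the stabilizer of a line, and its ten-element orbit $W_{J^\circ}(0)$ is the set of lines meeting that line.

So the coefficient vectors of the $u\cdot f_J$, for $u\in W_{J'}$, are the rows of the incidence matrix of the 27 lines. This matrix has eigenvalues $10,1,-5$, so it is invertible. Hence $1$ is a linear combination of the functions $u\cdot f_J=\theta_{u(0)}\,\bar uf_J$, and $U_J=\emptyset$.

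### 6.5. Row (d)

It remains to treat $D_6$ in $E_7$. Order its nodes as $0,1,3,4,5,2$.

*The set $U_J$.* We have
$$\xi_1+\xi_2=y_0+2y_1+2y_3+2y_4+y_5+y_2 .$$
The symmetry $0\leftrightarrow7$, $1\leftrightarrow6$, $3\leftrightarrow5$ of the alcove coordinates replaces $t$ by a $W$-conjugate. The displayed expression and its image under this symmetry add up to $\sum n_jy_j=1$. So we may assume $\xi_1+\xi_2\le\frac12$.

Then $\cos2\pi\xi_1+\cos2\pi\xi_2\ge0$, and $|\xi_j|\le\frac14$ for $j\ge3$. If (7) vanishes, then $|\xi_6|=\frac14$, that is, $|y_2-y_5|=\frac12$. As $y_2\le\frac12$ and $y_5\le\frac13$, this forces $y_2=\frac12$. Thus $U_J\subseteq Wt$, where from now on
$$t(\alpha_2^\vee)=-1,\qquad t(\alpha_j^\vee)=1\quad(j\ne2).$$
At this point all $\xi_j=\frac14$, so $(df_J)_t\ne0$. The system $\Sigma_t$ has type $A_7$, with 56 roots.

*Every $t'\in Wt$ is obstructed.* Identify roots with coroots. Choose orthonormal vectors $\varepsilon_1=\varpi,\varepsilon_2,\dots,\varepsilon_6$ such that our $D_6$ consists of the $\pm\varepsilon_i\pm\varepsilon_j$. The other roots of $E_7$ are $\pm\beta$, where $\beta=\alpha_7$ is orthogonal to $D_6$, and the 64 vectors $\eta\pm\beta/2$, where $\eta$ runs over one half-spin orbit of $D_6$. The lattice $X'$ spanned by $D_6$ and $\beta$ has index two in $X$.

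The character $t'$ takes values $\pm1$. The coefficient of $\alpha_2$ in $2\omega_7$ is $3$, so $t$ equals $-1$ on the $W$-stable set $2\omega_7+2X$. The same then holds for $t'$. The vector $\varepsilon_1+\beta/2$ is a weight not in $X$, so it lies in $\omega_7+X$. Hence
$$t'(2\varepsilon_1)=-t'(\beta).$$

If $t'(\beta)=1$, take $\bar u=-1\in W(D_6)$. It acts on $V$ as $-s_\beta$, so it fixes $t'$. By (5), $t'(u(0))=t'(-2\varepsilon_1)=-1$.

If $t'(\beta)=-1$, then $t'(2\varepsilon_1)=1$. So there are signs $z_i$ with $t'(\varepsilon_i\pm\varepsilon_j)=z_iz_j$. The character $t'$ is trivial on exactly 32 of the roots $\eta\pm\beta/2$, and therefore on exactly 24 roots of $D_6$. If the less frequent sign occurs $0,1,2,3$ times, this last number is $60,40,28,24$ respectively. So three of the $z_i$ have each sign.

Let $v\in S_6$ exchange the two triples. Let $d\in W(D_6)$ change the signs of two coordinates, one from each triple. Both fix $t'|_{X'}$, and $d$ exchanges its two extensions to $X$. So one of $v$ and $vd$ fixes $t'$; call it $\bar u$. Then $\bar u\varepsilon_1=\pm\varepsilon_j$ with $z_j=-z_1$, and (5) gives $t'(u(0))=-1$.

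*Conclusion.* Proposition 7 gives $Z_J=W\lambda$, where $\lambda$ has unitary part $t$ and takes the value $q$ on the base $-\vartheta,\alpha_1,\alpha_3,\dots,\alpha_7$ of $\Sigma_t$. The root $\vartheta$ has height 17, and $n_2=2$. So $\lambda(\alpha_2^\vee)^2q^{15}=q^{-1}$, and $\lambda(\alpha_2^\vee)=-q^{-8}$.

This completes the proof of Theorem A. ∎

## 7. Reductive groups

**Proof of Theorem B.** Let $I\subset K$ be the Iwahori subgroup of the chosen alcove, and put $\tau=\tau_{K,\lambda}$. We use the following standard facts, valid for all connected reductive groups [Vi, Ro, Ha].

* The Iwahori–Hecke algebra is $H\rtimes\Omega_G$. Here $H=\bigotimes_cH^c$, with parameters $q_j=[Is_jI:I]>1$.
* The module $\tau^I$ is simple and finite-dimensional, and $\tau^{P_J}=e_J\tau^I$.
* The centre $\mathbb C[\Lambda]^W$ acts on $\tau^I$ through $\lambda$.

Some conventions give $\lambda^{-1}$ in the last statement. This makes no difference, because every set in Theorem A is stable under inversion.

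Let $v$ span $\tau^K$. By the restriction principle, $Hv\cong\bigotimes_cL(\lambda|_{X^c})$. By simplicity, $\tau^I=\sum_{\gamma\in\Omega_G}\gamma^{-1}Hv$. Therefore $e_J\tau^I\ne0$ if and only if $e_{\gamma J}Hv\ne0$ for some $\gamma$. Since $e_{\gamma J}=\bigotimes_ce_{\gamma J\cap S^c}$, the theorem follows. ∎

**Proof of Corollary C.** The group $\Omega_G$ preserves the property of being special. For non-special $J$, the table contains no unitary parameter, and it has no entry of type $A_n$, $E_6$ or $E_8$. This gives part 1.

For part 2 we may treat each component separately, and $\Omega_G$ is transitive on its nodes with $n_j=1$. If $J$ omits such a node, move that node to $0$.

Otherwise only $E_7$ and $D_n$ need attention. In type $E_7$, row (d) then forces $J=S\setminus\{6\}$. Its translate $S\setminus\{1\}$ does not occur in the table. In type $D_n$, some translate of $J$ omits a node $a$ with $2\le a\le n/2$. Every subset in rows (b) and (c) contains all such nodes. ∎

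**The hyperspecial case.** We finish by recovering Mishra's criterion. Let $G$ be unramified and $K$ hyperspecial. Let $\Lambda_{\rm ad}$ be the analogue of $\Lambda$ for the adjoint group, so that $\hat\Omega=\operatorname{coker}(\Lambda\to\Lambda_{\rm ad})$. For $\omega\in\Lambda_{\rm ad}$, the formula
$$\chi_\omega(w)=\lambda(w\omega-\omega)$$
defines a character of the stabilizer of $\lambda|_X$ in $W$.

By Theorems A(1) and B, $\tau_{K,\lambda}$ has a nonzero $\omega K$-fixed vector if and only if $\chi_\omega\chi_\mu=1$ for some $\mu\in\Lambda$. The $\chi_\mu$ form a group of characters whose common kernel is the stabilizer $W_\lambda$ of $\lambda$ itself. Hence
$$\tau_{\omega K,\lambda}\cong\tau_{K,\lambda}\iff\chi_\omega|_{W_\lambda}=1 .$$
Up to the sign convention, $\chi_\omega|_{W_\lambda}$ is the inflation of Mishra's character $\zeta(\omega)$ of the R-group.
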